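\documentclass[a4paper,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\dd}{\,{\mathrm d}}
\newcommand{\mA}{\mathcal{A}}
\newcommand{\mB}{\mathcal{B}}
\newcommand{\mG}{\mathcal{G}}
\newcommand{\mK}{\mathcal{K}}
\newcommand{\mS}{\mathcal{S}}
\newcommand{\LCrad}{\mathfrak{L}_d^{\mathrm{rad}}}
\numberwithin{equation}{section}

\begin{document}

\title[High-dimensional limits of maximal functions]{A short proof of the high-dimensional limit theorem for maximal functions associated with log-concave densities}
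\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ciccone and Wr\'obel proved that the averages defined by a radial log-concave density on $\R^d$ differ from Gaussian averages by $O(d^{-\alpha_p})$ in the maximal $L^p$ norm, $1<p<\infty$. Hence the norms of the corresponding maximal operators have a common limit as $d\to\infty$. We give a short proof, with a better exponent. The main step is that spherical means are H\"older continuous in the radius, uniformly in the dimension. This comes from a single identity for Bessel's differential equation. We also recover the limit for the spherical maximal function and the asymptotic extremality of the Euclidean ball. None of these proofs uses pointwise estimates for Fourier multipliers or the thin-shell theorem.
\end{abstract}

\maketitle

\section{Introduction}

A probability density $K$ on $\R^d$ determines the averages and the maximal function
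\[
\mK_tf(x)=\int_{\R^d}f(x-ty)K(y)\dd y,\qquad \mK_*f(x)=\sup_{t>0}|\mK_tf(x)|.
\]
We write $\mG_t$ for these averages when $K$ is the standard Gaussian density, $\mB_t$ when $K$ is uniform on the unit ball, and $\mS_t$ when $K(y)\dd y$ is replaced by the normalized surface measure on $\mathbb S^{d-1}$. We also put $(\mG^\sigma)_t=\mG_{\sigma t}$. The star has the same meaning for differences, so that $(\mK-\mS)_*f=\sup_{t>0}|\mK_tf-\mS_tf|$. Operator norms are denoted by $\|\mK_*\|_{L^p(\R^d)}$, and $p'=p/(p-1)$.

The density $K$ is log-concave if $K=e^{-V}$ for a convex function $V\colon\R^d\to(-\infty,\infty]$. Such a density is bounded and has finite moments. Let $\LCrad$ be the class of those which are also radial. Each $K\in\LCrad$ is isotropic: it has mean zero and covariance matrix $\sigma^2I$ for some $\sigma>0$. We call $\sigma^2$ its variance.

Our purpose is to give a short proof of the main theorem of Ciccone and Wr\'obel \cite[Theorem~1.1]{CW}, in the following form.

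\begin{thm}\label{thm:main}
Let $p\in(1,\infty)$ and
\begin{equation}\label{eq:alpha}
0<\alpha<\frac1{2\max\{p,p'\}}.
\end{equation}
There is a constant $C=C(p,\alpha)$ such that, for every $d\ge1$ and every $K\in\LCrad$ with variance $\sigma^2$,
\begin{equation}\label{eq:main}
\|(\mK-\mG^\sigma)_*\|_{L^p(\R^d)}\le Cd^{-\alpha}.
\end{equation}
Moreover, for every $d\ge 1$,
\begin{equation}\label{eq:limit}
\|\mG_*\|_{L^p(\R^d)}=p'\qquad\text{and}\qquad
\sup_{K\in\LCrad}\big|\|\mK_*\|_{L^p(\R^d)}-p'\big|\le Cd^{-\alpha}.
\end{equation}
\end{thm}

The statement in \cite{CW} consists of \eqref{eq:main} for some $\alpha>0$, the existence of $\lambda(p)=\lim_{d\to\infty}\|\mG_*\|_{L^p(\R^d)}$, the convergence of $\|\mK_*\|_{L^p(\R^d)}$ to $\lambda(p)$ uniformly over $\LCrad$, and the bounds
\[
\max\{\tfrac25p',1\}\le\|\mG_*\|_{L^p(\R)}\le\lambda(p)\le p'.
\]
Theorem~\ref{thm:main} contains all of these, and the range \eqref{eq:alpha} is four times as long as the one in \cite[Remark~1.10]{CW}. The equality $\|\mG_*\|_{L^p(\R^d)}=p'$ is due to Ciccone, Hormozi, Madrid, Niksi\'nski and Wr\'obel \cite{CHMNW}. We obtain the lower bound in it from the next theorem, which needs neither symmetry nor log-concavity.

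\begin{thm}\label{thm:lower}
If $p\in(1,\infty)$, $d\geq 1$, and $K$ is any probability density on $\R^d$, then $\|\mK_*\|_{L^p(\R^d)}\ge p'$.
\end{thm}

The results of \cite[Theorems~1.3 and~1.4]{CW}, on spheres and on the extremality of balls, then require no further work.

\begin{corollary}\label{cor}
Let $p$ and $\alpha$ be as in Theorem~\ref{thm:main}. There are $C$ and $d_0$, depending only on $p$ and $\alpha$, such that
\begin{equation}\label{eq:sphere}
\|(\mS-\mG^{1/\sqrt d})_*\|_{L^p(\R^d)}\le Cd^{-\alpha},\qquad d\ge d_0.
\end{equation}
In particular, $\|\mS_*\|_{L^p(\R^d)}\to\lambda(p)$. Furthermore, for every $d\ge1$ and every probability density $K$ on $\R^d$,
\begin{equation}\label{eq:extremal}
\|\mB_*\|_{L^p(\R^d)}-Cd^{-\alpha}\le\lambda(p)\le\|\mK_*\|_{L^p(\R^d)}.
\end{equation}
\end{corollary}

To prove \eqref{eq:main} we compare both $\mK$ and $\mG^\sigma$ with $\mS$. A radial average is a spherical mean with a random radius, so the error can be measured by the fluctuation of that radius.

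\begin{thm}\label{thm:comparison}
Let $p$ and $\alpha$ be as in Theorem~\ref{thm:main}. There are $C$ and $d_0$, depending only on $p$ and $\alpha$, with the following property. If $d\ge d_0$ and $X$ is a random vector in $\R^d$ with a radial density $K$, then
\[
\|(\mK-\mS)_*\|_{L^p(\R^d)}\le C\big(\E(|X|-1)^2\big)^{\alpha}.
\]
\end{thm}

Besides Riesz--Thorin interpolation and basic Fourier analysis, the proofs of these results use only the three classical maximal inequalities below. All three are also taken as known in \cite{CW}.

\begin{thm}[Classical maximal inequalities]\label{thm:classical}
Let $q\in(1,\infty)$.
\begin{enumerate}[\rm(a)]
\item \textup{(Hardy--Littlewood; see \cite[Section~2.1]{Gr}.)} If $K$ is a radial, radially non-increasing probability density on $\R^d$, then $\|\mK_*\|_{L^q(\R^d)}\le\|\mB_*\|_{L^q(\R^d)}<\infty$.
\item \textup{(Stein \cite[Chapter~IV, Section~4]{St70}.)} For every $d\ge1$ we have $\|\mG_*\|_{L^q(\R^d)}\le q'$.
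\item \textup{(Stein \cite{St76}.)} If $n\ge3$ and $n>q'$, then $\|\mS_*\|_{L^q(\R^n)}<\infty$.
\end{enumerate}
\end{thm}

\subsection{Historical context and motivation}
That $\|\mB_*\|_{L^p(\R^d)}$ stays bounded as $d\to\infty$ was discovered by Stein \cite{St82}; the details are in Stein and Str\"omberg \cite{SS}. The survey \cite{DGM} describes the later theory for convex bodies and log-concave densities.

\subsubsection{The limit theorem}
The proof of \eqref{eq:main} in \cite{CW} has two main parts. The first is a transference theorem, which bounds a maximal multiplier operator on $L^2$ by a power of the supremum of its symbol. It is proved by a dyadic splitting, a Rademacher--Menshov inequality and a Poisson decomposition of the input. The second is a uniform estimate for the difference of the two symbols. It draws on decay and gradient bounds for Fourier transforms of log-concave densities, on Gaussian concentration, and on the thin-shell theorem of Klartag and Lehec \cite{KL}. As noted in \cite{CW}, that theorem has a more direct proof for radial densities; the general case is used there for the extremality of the ball. Spheres are treated separately, through uniform Bessel function estimates.

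We keep two ideas from \cite{CW}: the gain comes from the concentration of $|X|$, and it passes from $L^2$ to $L^p$ by interpolation with Stein's spherical bound. The transference theorem and all the symbol estimates are replaced by Lemma~\ref{lem:square} and the Cauchy--Schwarz inequality.

\subsubsection{Exact norms}
Madrid \cite{Ma} showed that $\|\mB_*\|_{L^p(\R)}=p'$. In \cite{CHMNW} the same value is obtained for this operator and for a large class of semigroups, by approximating conditional expectations at well-chosen times. That paper deduces $\|\mB_*\|_{L^p(\R^d)}\to p'$ by quoting \cite{CW}. Our proof of Theorem~\ref{thm:lower} follows the strategy of \cite{CHMNW}. For convolution operators it can be carried out explicitly, with a lacunary substitution of the kind used by Bourgain \cite{Bo}.

\subsubsection{Regularity of spherical means}
The square function in Section~\ref{sec:comparison} comes from the classical $L^2$ proof of the spherical maximal theorem \cite{St76,SW}. Dimension-free regularity in the radius appears in the variational estimates of Bourgain, Mirek, Stein and Wr\'obel \cite[Appendix~A]{BMSW}, and in Kwa\'snicki's maximal inequalities for derivatives of spherical means \cite{Kw}. The latter rest on Stein's theorem for means of negative order and imply a stronger form of our Proposition~\ref{prop:holder}. Our proofs do not need them, but Remark~\ref{rem:rate} shows that they lead to the optimal exponent in \eqref{eq:main}.

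\subsection{Structure of the paper and methods}
In Section~\ref{sec:comparison} we show that changing the radius of a spherical mean by a factor $r$ costs at most $C|r-1|^{2\alpha}$ in the maximal $L^p$ norm. Averaging in $r$ gives Theorem~\ref{thm:comparison}. Section~\ref{sec:lower} is independent of this and proves Theorem~\ref{thm:lower}. In Section~\ref{sec:main} we bound the fluctuation of $|X|$ by a monotonicity argument and complete the proofs of Theorem~\ref{thm:main} and Corollary~\ref{cor}. Section~\ref{sec:remarks} contains two complements.

\subsection{Notation}
\begin{enumerate}
\item We abbreviate the norm of a function in $L^p(\R^d)$ to $\|f\|_p$. The letter $C$ stands for constants that depend only on $p$ and $\alpha$.
\item Our Fourier transform is $\widehat f(\xi)=\int f(x)e^{-2\pi ix\cdot\xi}\dd x$. The torus $\T^n=(\R/\mathbb Z)^n$ is identified with $[0,1)^n$.
\item Norms of maximal operators are computed on Schwartz functions. For a bounded integrable kernel $K$, such as a difference of log-concave densities, this is the same as the norm on all of $L^p$. Indeed, if $f_n\to f$ in $L^p$, then $\mK_tf_n(x)\to\mK_tf(x)$ for all $x$ and $t$. Thus $\mK_*f\le\liminf_n\mK_*f_n$, and Fatou's lemma applies.
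\end{enumerate}

\section{Comparison with spherical means - Proof of Theorem \ref{thm:comparison}}\label{sec:comparison}

For a Schwartz function $f$ on $\R^d$ define
\[
g(f)(x)=\Big(\int_0^\infty|\partial_s\mS_sf(x)|^2\,s\dd s\Big)^{1/2}.
\]

\begin{lemma}\label{lem:square}
If $d\ge4$, then $\|g(f)\|_2\le\|f\|_2$.
\end{lemma}

\begin{proof}
Let $m(s)$ be the mean of $\cos(s\omega_1)$ over $\omega\in\mathbb S^{d-1}$. The symbol of $\mS_s$ is $m(2\pi s|\xi|)$, so Plancherel's theorem and a change of variable in $s$ give
\[
\|g(f)\|_2^2=\|f\|_2^2\int_0^\infty s\,m'(s)^2\dd s.
\]
The function $u(x)=m(|x|)$ is a mean of the functions $\cos(x\cdot\omega)$, so $\Delta u=-u$. In polar coordinates this reads $sm''+(d-1)m'+sm=0$, or equivalently $(sm'+m)'=-(d-3)m'-sm$. Put
\[
H(s)=(sm'+m)^2+(s^2+d-3)m^2.
\]
Then
\[
H'=-2(sm'+m)\big((d-3)m'+sm\big)+2sm^2+2(s^2+d-3)mm'=-2(d-3)\,s\,(m')^2.
\]
Since $H\ge0$ and $H(0)=d-2$, we conclude that
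\[
\int_0^\infty s\,m'(s)^2\dd s\le\frac{d-2}{2(d-3)}\le1.\qedhere
\]
\end{proof}

We also recall Stein's method of rotations \cite{St82,SS}, which gives
\begin{equation}\label{eq:rotations}
\|\mS_*\|_{L^q(\R^d)}\le\|\mS_*\|_{L^q(\R^n)},\qquad d\ge n.
\end{equation}
Indeed, the uniform measure on $\mathbb S^{d-1}$ is the mean, over $U\in O(d)$, of the uniform measures on $U(\mathbb S^{n-1}\times\{0\})$. By Fubini's theorem, the maximal operator of each of these has norm at most $\|\mS_*\|_{L^q(\R^n)}$. Minkowski's inequality then gives \eqref{eq:rotations}.

\begin{proposition}\label{prop:holder}
Let $p$ and $\alpha$ be as in Theorem~\ref{thm:main}, and set $T_rf=\sup_{t>0}|\mS_{rt}f-\mS_tf|$. There is $d_0=d_0(p,\alpha)$ such that, for all $d\ge d_0$, $r>0$ and Schwartz functions $f$ on $\R^d$,
\[
\|T_rf\|_p\le C|r-1|^{2\alpha}\|f\|_p.
\]
\end{proposition}

\begin{proof}
By the Cauchy--Schwarz inequality,
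\[
|\mS_{rt}f-\mS_tf|=\Big|\int_t^{rt}\partial_s\mS_sf\dd s\Big|\le|\log r|^{1/2}g(f).
\]
The right-hand side does not depend on $t$. Hence Lemma~\ref{lem:square} yields
\begin{equation}\label{eq:L2}
\|T_rf\|_2\le|\log r|^{1/2}\|f\|_2,\qquad d\geq 4.
\end{equation}

Let $\theta=4\alpha$ and define $q$ by $1/p=\theta/2+(1-\theta)/q$. Condition \eqref{eq:alpha} says that $0<\theta<\min\{2/p,2/p'\}$, so $q\in(1,\infty)$. Fix an integer $d_0>\max\{3,p',q'\}$. Since $T_rf\le2\mS_*f$, Theorem~\ref{thm:classical}(c) and \eqref{eq:rotations} with $n=d_0$ show that
\begin{equation}\label{eq:crude}
\|T_rf\|_q\le C\|f\|_q,\qquad\|T_rf\|_p\le C\|f\|_p,\qquad d\ge d_0.
\end{equation}
Interpolating between \eqref{eq:L2} and the first of these bounds, we get
\[
\|T_rf\|_p\le C|\log r|^{2\alpha}\|f\|_p.
\]
(As usual, the Riesz--Thorin theorem is applied to the linear operators obtained by evaluating $\mS_{rt}f(x)-\mS_tf(x)$ at $t=t(x)$, where $t(\cdot)$ is measurable and takes finitely many values.) For $r\ge1/2$ this suffices, because $|\log r|\le2|r-1|$. For $r<1/2$ we have $|r-1|>1/2$, and the second bound in \eqref{eq:crude} suffices.
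\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:comparison}]
Let $R=|X|$. Since $K$ is radial, $\mK_tf=\E\,\mS_{Rt}f$, and therefore $(\mK-\mS)_*f\le\E\,T_Rf$. Minkowski's inequality, Proposition~\ref{prop:holder} and Jensen's inequality give
\[
\|(\mK-\mS)_*f\|_p\le C\,\E|R-1|^{2\alpha}\,\|f\|_p\le C\big(\E(R-1)^2\big)^\alpha\|f\|_p.\qedhere
\]
\end{proof}

\section{The lower bound - Proof of Theorem \ref{thm:lower}}\label{sec:lower}

We may assume that $N=\|\mK_*\|_{L^p(\R^d)}$ is finite. For a function $F(z_1,\dots,z_n)$ on $\T^n$ and $0\le j<n$, let $E_jF$ be its mean in the variables $z_{j+1},\dots,z_n$.

\begin{lemma}\label{lem:doob}
For all $n\ge1$ and $F\in L^p(\T^n)$ we have $\|\max_{j}|E_jF|\|_{L^p(\T^n)}\le N\|F\|_{L^p(\T^n)}$.
\end{lemma}

\begin{proof}
By density we may take $F$ to be a trigonometric polynomial. Fix a Schwartz function $\varphi$ on $\R^d$ with $\|\varphi\|_p=1$. For $\Phi\in C(\T^n)$ and a parameter $M\to\infty$, put
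\[
J\Phi(x)=\varphi(x)\,\Phi(Mx_1,M^2x_1,\dots,M^nx_1),\qquad t_j=M^{-j-1/2}.
\]
The integral $\int|\varphi(x)|^p\Psi(Mx_1,\dots,M^nx_1)\dd x$ tends to $\int_{\T^n}\Psi$ when $\Psi$ is a character, by the Riemann--Lebesgue lemma. By uniform approximation the same holds for every continuous $\Psi$. Taking $\Psi=|\Phi|^p$, we obtain
\begin{equation}\label{eq:equi}
\|J\Phi\|_p\to\|\Phi\|_{L^p(\T^n)}.
\end{equation}

Consider a character $\chi(z)=e^{2\pi ik\cdot z}$. Then $J\chi(x)=\varphi(x)e^{2\pi i\nu x_1}$ with $\nu=k_1M+\dots+k_nM^n$. By Minkowski's inequality and dominated convergence,
\[
\big\|\mK_{t_j}J\chi-\widehat K(t_j\nu,0,\dots,0)\,J\chi\big\|_p\le\int_{\R^d}\|\varphi(\cdot-t_jy)-\varphi\|_p\,K(y)\dd y\to0.
\]
If $k_{j+1}=\dots=k_n=0$, then $E_j\chi=\chi$ and $t_j\nu\to0$, so the value of $\widehat K$ above tends to $1$. Otherwise $E_j\chi=0$ and $|t_j\nu|\to\infty$, so it tends to $0$. By linearity, $\|\mK_{t_j}JF-JE_jF\|_p\to0$ for each $j$. Consequently
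\[
\big\|J(\max_j|E_jF|)\big\|_p=\big\|\max_j|JE_jF|\big\|_p\le N\|JF\|_p+o(1),
\]
and \eqref{eq:equi} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
We test Lemma~\ref{lem:doob} on the standard example for the sharpness of Doob's inequality. For $0<b<1$ let
\[
D_j=\{z\in[0,1)^n: z_1,\dots,z_j<b\le z_{j+1}\},\qquad F=\sum_{j=0}^{n-1}b^{-j/p}\mathbf 1_{D_j}.
\]
The sets $D_j$ are disjoint and $|D_j|=(1-b)b^j$, so $\int_{D_j}F^p=1-b$ for each $j$. On $D_j$ we have $E_j\mathbf 1_{D_{j+i}}=(1-b)b^i$ for $0\le i<n-j$, and hence
\[
E_jF=c_{n-j}F\quad\text{on }D_j,\qquad\text{where }c_\ell=(1-b)\sum_{i=0}^{\ell-1}b^{i/p'}.
\]
Lemma~\ref{lem:doob} therefore gives $N^p\ge(c_1^p+\dots+c_n^p)/n$. Letting $n\to\infty$, we find that $N\ge(1-b)/(1-b^{1/p'})$. This quotient tends to $p'$ as $b\to1$.
\end{proof}

\section{Radial log-concave densities - Proofs of Theorem \ref{thm:main} and Corollary \ref{cor}}\label{sec:main}

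The variance bound we need is known; see Bobkov \cite{Bob}. We give a direct proof from the monotonicity of the hazard rate, a property whose use in moment inequalities goes back to \cite{BMP}.

\begin{lemma}\label{lem:variance}
If $X$ has a density $K\in\LCrad$ and $\E|X|^2=1$, then $\E(|X|-1)^2\le1/d$.
\end{lemma}

\begin{proof}
Write $K(x)=\rho(|x|)$ and $R=|X|$. The profile $\rho$ is log-concave and non-increasing, and $R$ has density $c\,r^{d-1}\rho(r)$ for some $c>0$. On the interval where $\rho>0$ define
\[
h(r)=\frac1{\rho(r)}\int_r^\infty\rho(s)\dd s=\int_0^\infty\frac{\rho(r+s)}{\rho(r)}\dd s.
\]
By log-concavity the last integrand is non-increasing in $r$, and so is $h$. Thus $(R-\E R)(h(R)-h(\E R))\le0$, which gives $\E[Rh(R)]\le\E R\cdot\E h(R)$. On the other hand, Fubini's theorem shows that
\[
\E[R^jh(R)]=c\int_0^\infty r^{d+j-1}\int_r^\infty\rho(s)\dd s\dd r=\frac{\E R^{j+1}}{d+j},\qquad j=0,1.
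\]
It follows that $1/(d+1)\le(\E R)^2/d$, that is, $\E R\ge(1+1/d)^{-1/2}\ge1-1/(2d)$. Hence $\E(R-1)^2=2-2\E R\le1/d$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
Dilating $K$ only reparametrizes the family $\mK_t-\mG_{\sigma t}$. We may therefore assume that $\sigma=1/\sqrt d$, so that $\int|x|^2K(x)\dd x=1$. For $d\ge d_0$, Theorem~\ref{thm:comparison} and Lemma~\ref{lem:variance} give
\begin{equation}\label{eq:KS}
\|(\mK-\mS)_*\|_{L^p(\R^d)}\le Cd^{-\alpha}.
\end{equation}
The Gaussian density of variance $1/d$ also belongs to $\LCrad$, so \eqref{eq:KS} holds with $\mG^{\sigma}$ in place of $\mK$. The triangle inequality proves \eqref{eq:main} for $d\ge d_0$. For the finitely many $d<d_0$, the left-hand side of \eqref{eq:main} is at most $2\|\mB_*\|_{L^p(\R^d)}$ by Theorem~\ref{thm:classical}(a), and we enlarge $C$.

Theorems~\ref{thm:lower} and~\ref{thm:classical}(b) give $\|\mG_*\|_{L^p(\R^d)}=p'$. Since $(\mG^\sigma)_*=\mG_*$, we have $|\mK_*f-\mG_*f|\le(\mK-\mG^\sigma)_*f$. The rest of \eqref{eq:limit} now follows from \eqref{eq:main}. \qed

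\subsection{Proof of Corollary \ref{cor}}
Inequality \eqref{eq:sphere} is the Gaussian case of \eqref{eq:KS}. As $\lambda(p)=p'$, the first inequality in \eqref{eq:extremal} follows from \eqref{eq:limit} applied to the ball, and the second is Theorem~\ref{thm:lower}. \qed

\section{Concluding remarks - non-radial densities and the optimal exponent}\label{sec:remarks}

The two remarks below rely on further results from the literature. Nothing above depends on them.

\begin{remark}
Let $K$ be an even log-concave density, let $A$ be its average over all rotations, and let $\mA_t$ be the averages defined by $A$. This is the setting of \cite[Theorem~1.5]{CW}, which we can also recover. Since $\mA_*f\le\mS_*f$, Theorem~\ref{thm:lower} and Corollary~\ref{cor} show that $\|\mA_*\|_{L^p(\R^d)}\to p'$ uniformly in $K$.

Suppose in addition that $K$ has covariance matrix $\sigma^2I$, and let $X$ have density $K$. The thin-shell theorem \cite[Corollary~1.2]{KL} states that $\E(|X|-\sigma\sqrt d)^2$ is at most a universal constant times $\sigma^2$. The law of $|X|$ is unchanged when $K$ is replaced by $A$, and $A$ is radially non-increasing. With this bound in place of Lemma~\ref{lem:variance}, the proof of Theorem~\ref{thm:main} gives $\|(\mA-\mG^\sigma)_*\|_{L^p(\R^d)}\le Cd^{-\alpha}$ for all $d\geq 1$.
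\end{remark}

\begin{remark}\label{rem:rate}
Let $W_kf=\sup_{t>0}|t^k\partial_t^k\mS_tf|$. By \cite[Theorem~1]{Kw}, $W_k$ is bounded on $L^p(\R^d)$, with a constant independent of $d$, whenever $d\ge2k+3$ and $d/(d-k-1)<p<(d-2)/k$. (There is no upper restriction when $k=0$.) For fixed $p$ and large $d$ this covers $k=0,1,2$. Taylor's formula for $r\ge1/2$ and the triangle inequality for $r<1/2$ give
\[
|\mS_{rt}f-\mS_tf-(r-1)\,t\partial_t\mS_tf|\le8(r-1)^2(W_0f+W_1f+W_2f).
\]
Take $r=R$ as in Lemma~\ref{lem:variance}, and note that $2|\E(R-1)|=\E(R-1)^2\le1/d$. On averaging we obtain \eqref{eq:KS}, and hence Theorem~\ref{thm:main}, with $\alpha=1$.

No larger exponent is possible in \eqref{eq:main}. For the unit ball $\sigma^2=1/(d+2)$. By the power series of the Bessel function, the symbol of $\mB_1-\mG_\sigma$ at $2\pi\sigma|\xi|=1$ equals
\[
\sum_{k=0}^\infty\frac{(-1/2)^k}{k!}\bigg(\prod_{i=0}^{k-1}\Big(1+\frac{2i}{d+2}\Big)^{-1}-1\bigg)=-\frac{e^{-1/2}+o(1)}{4d}.
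\]
Here we used dominated convergence: $d+2$ times the bracket lies in $[-k(k-1),0]$ and tends to $-k(k-1)$. Finally, the $L^p$ norm of a convolution operator is at least the supremum of the modulus of its symbol.
\end{remark}

\end{document}
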